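\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{thmtools}
\usepackage{thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tw}{\mathtt{tw}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\vin}{{\mathrm{in}}}
\newcommand{\vout}{{\mathrm{out}}}

\title{Short proofs of fully polynomial algorithms\\ for graphs and matrices of low treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of two theorems of Fomin, Lokshtanov, Pilipczuk, Saurabh, and Wrochna, in both cases with a better dependence on the width $k$ than in the original. We present:
\begin{enumerate}[--]
\item an algorithm that in time $\Oh(k^3\cdot n\log n)$ finds a tree decomposition of width $\Oh(k^2)$ or detects that the treewidth is at least $k$;
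\item an algorithm that, given a tree decomposition of width $k$ of the bipartite graph of an $n\times m$ matrix over any field, computes the rank and the determinant and solves linear systems using $\Oh(k^2\cdot(n+m))$ time and field operations.
\end{enumerate}
The first algorithm grows a connected set until a flow certifies that the set meets an unknown optimal separator. It improves on the original $\Oh(k^7\cdot n\log n)$ bound and answers a question of Fomin et al. The second reaches a bound known from later work, using only textbook elimination on blocks of order $\Oh(k)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Dynamic programming over a tree decomposition of width $k$ usually costs a factor exponential in $k$. For a problem that is already solvable in polynomial time, this is worthwhile only when $k$ is tiny. Fomin, Lokshtanov, Pilipczuk, Saurabh, and Wrochna~\cite{FLPSW} therefore asked for running times that are polynomial in $k$ and nearly linear in the size of the input, and called such algorithms \emph{fully polynomial FPT}.

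Two theorems form the core of their paper. The first supplies the decomposition that all the other algorithms need: width $\Oh(k^2)$ can be achieved in time $\Oh(k^7\cdot n\log n)$ \cite[Theorem~1.1]{FLPSW}. The second concerns an $n\times m$ matrix given with a decomposition of width $k$. Its rank, determinant, and a generalized $LU$-factorization can be found in time $\Oh(k^3\cdot(n+m))$, after which each linear system takes time $\Oh(k^2\cdot(n+m))$ \cite[Theorem~1.3]{FLPSW}.

\paragraph*{Our contribution.} We reprove both theorems in stronger form. The proofs use nothing beyond augmenting paths, dense Gaussian elimination, and two elementary facts about treewidth. Both algorithms are deterministic.

\begin{restatable}{theorem}{restateapx}\label{thm:apx}
For an $n$-vertex graph $G$ and an integer $k\geq 1$, one can in time $\Oh(k^3\cdot n\log n)$ either compute a tree decomposition of $G$ of width less than $210k^2$, or determine that $\tw(G)\geq k$.
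\end{restatable}

This is the running time asked for in Question~Q1 of~\cite{FLPSW}, which to our knowledge was open.

The idea is as follows. If $\tw(G)<k$, there is a balanced separator $W$ of size at most $k$, which we do not know. A connected set that avoids $W$ can be enclosed in at most half of the graph by a cut of size $k$. So we grow a connected set, one vertex at a time, until a flow of value $\Theta(k)$ rules out such an enclosure. At that moment the set must meet $W$. One step earlier it could still be cut off by $\Oh(k)$ vertices, and we delete these. After $k$ rounds $W$ is used up, and the $\Oh(k^2)$ deleted vertices form a balanced separator. A rounding step keeps the flow integral.

\begin{restatable}{theorem}{restatemat}\label{thm:mat}
Let $M$ be an $n\times m$ matrix over a field $\F$, given with a tree decomposition of $G_M$ of width $k\geq 1$. Then $\Oh(k^2\cdot(n+m))$ time and field operations suffice to compute the rank of $M$, its determinant (if $n=m$), a maximal nonsingular submatrix, and a generalized $LU$-factorization. Afterwards, any system $Mx=b$ can be solved, or found unsolvable, using $\Oh(k\cdot(n+m))$ time and field operations.
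\end{restatable}

The two proofs are independent of each other. We do not revisit the matching and flow algorithms of~\cite{FLPSW}, or the $PLUQ$-factorization obtained there for path and tree-partition decompositions.

\paragraph*{Related work on approximating treewidth.} The closest argument is the original one in~\cite{FLPSW}, which builds on Feige and Mahdian~\cite{FM}. From it we take the plan of spending $\Oh(k)$ vertices per round to dispose of one vertex of $W$. In~\cite{FLPSW}, a round splits a spanning tree into $\Oh(k)$ pieces and computes a minimum cut for each pair of pieces. Such a cut may remove only a $\Theta(1/k)$ fraction of the graph. The separator lemma therefore has two kinds of positive outcome, and the recursion built on it has three cases and a two-stage depth analysis. Here a round needs no pieces and no pairs, the separator is always $\frac34$-balanced, and the recursion has one case.

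Several ingredients have precedents. Representing the weight of a graph by $\Oh(k)$ vertices of a spanning tree goes back to Reed~\cite{Reed}. Enlarging the source set while maintaining a flow is the basis of the partitioning heuristics of Yang and Wong~\cite{YW} and of Hamann and Strasser~\cite{HS}. The recursion is that of Robertson and Seymour~\cite{RS}, with the additional balancing of Reed~\cite{Reed}; see also~\cite{BDDFLP}. What we add is the stopping rule that forces the growing set to meet $W$, and the rounding that makes this rule cheap to test.

Other fast algorithms give different guarantees. The randomized separator algorithms of Brandt and Wattenhofer~\cite{BW} and of Kolmogorov and Spalding-Jamieson~\cite{KS}, and the decomposition algorithm of Dong and Ye~\cite{DY}, have approximation ratios that on general graphs grow with $n$. Korhonen, Lokshtanov, and Saurabh~\cite{KLS} achieve linear time with width $2^{\Oh(k)}$.

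\paragraph*{Related work on matrix computations.} The proof in~\cite{FLPSW} develops elimination along strong orderings and then reduces treewidth to tree-partition width by vertex splitting. The $\Oh(k^2\cdot(n+m))$ bound is due to F\"urer, Hoppen, and Trevisan~\cite{FHT}, following their work on symmetric matrices~\cite{FHTsym}. Solomonik~\cite{Sol} obtains an implicit factorization with $\Oh(k^{\omega-1}\cdot(n+m))$ arithmetic operations, where $\omega$ is the exponent of matrix multiplication.

We claim no new running time for matrices, and our two local moves, pivoting and removing dependent rows or columns, appear in these works. Delayed pivots and additive assembly come from the multifrontal method~\cite{DR}. Our simplification lies in the schedule: we do no elimination until more than $2(k+1)$ vertices are waiting, and then run the dense algorithm from scratch. This removes the need for nice tree decompositions, for echelon forms maintained between nodes, and for saddle-point factorizations.

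\paragraph*{Outline.} Section~\ref{sec:prelims} collects the standard facts we use. Theorem~\ref{thm:apx} is proved in Section~\ref{sec:approx} and Theorem~\ref{thm:mat} in Section~\ref{sec:gaussian}. Section~\ref{sec:conclusions} lists some open questions.

\section{Preliminaries}\label{sec:prelims}

\paragraph*{Notation.} For a set $A$ of vertices, $N(A)$ is the set of vertices outside $A$ with a neighbor in $A$, and $\partial A$ is the set of vertices in $A$ with a neighbor outside $A$. A set is \emph{connected} if it induces a connected subgraph, and we identify components with their vertex sets. A \emph{measure} $\mu$ assigns a nonnegative number to each vertex, and $\mu(A)=\sum_{v\in A}\mu(v)$. We work on a word RAM.

\paragraph*{Tree decompositions.} A \emph{tree decomposition} of $G$ is a tree whose nodes $t$ carry \emph{bags} $B_t\subseteq V(G)$, such that each edge lies within a bag and the bags containing any given vertex form a nonempty subtree. Its \emph{width} is $\max_t|B_t|-1$, and $\tw(G)$ is the least possible width. As in~\cite{FLPSW}, a decomposition given as input has $\Oh(|V(G)|)$ nodes.

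Treewidth does not increase when passing to a subgraph, and $|E(G)|\leq\tw(G)\cdot|V(G)|$; see~\cite[Chapter~7]{book}. We also need the following textbook fact.

\begin{lemma}\label{lem:bag}
If $\tw(G)<k$ and $\mu$ is a measure with $\mu(V(G))>0$, then there is a set $W$ of at most $k$ vertices such that each component of $G-W$ has measure at most $\mu(V(G))/2$.
\end{lemma}
\begin{proof}
Root an optimal decomposition, and let $V_t$ be the union of the bags in the subtree of $t$. Take a deepest node $t$ with $\mu(V_t)>\mu(V(G))/2$, and put $W=B_t$. A component of $G-W$ is either disjoint from $V_t$ or contained in $V_{t'}$ for a child $t'$ of $t$.
\end{proof}

\paragraph*{Flows and cuts.} Consider a network with integer or infinite capacities, a set of sources, and a sink. We use the theorem of Ford and Fulkerson~\cite{FF}. A flow is maximum exactly when no source can reach the sink in the residual network, and its value then equals the minimum capacity of a cut between the sources and the sink. If this value is less than $\theta$, a minimum cut can be found by at most $\theta$ linear-time searches.

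\paragraph*{Matrices.} The graph $G_M$ has the rows and columns of $M$ as vertices, with an edge $rc$ whenever $M[r,c]\neq 0$. A matrix is given by the list of its non-zero entries. A \emph{generalized $LU$-factorization} expresses $M$ as a product of permutation matrices and matrices in row- or column-echelon form~\cite{FLPSW}.

An \emph{elementary operation} adds a multiple of one row, the \emph{source}, to another row, the \emph{target}, or does the same with two columns. It amounts to multiplication by an \emph{elementary matrix}, which is triangular with unit diagonal and is stored as two indices and a scalar.

\section{Approximating treewidth}\label{sec:approx}

In this section we prove the following.

\restateapx*

Two short lemmas lead to an algorithm for balanced separators, from which the theorem follows by recursion. The first lemma replaces a measure by an integral one, with an error controlled by the sizes of cuts.

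\begin{lemma}[Rounding]\label{lem:round}
Given a connected graph $G$ and a measure $\mu$, one can compute in linear time an integer-valued measure $\tau$ with $\tau(V(G))=\lfloor\mu(V(G))\rfloor$ such that for every $A\subseteq V(G)$,
\[
\tau(A)\leq\mu(A)+|N(A)|\qquad\text{and}\qquad\mu(A)<\tau(A)+|\partial A|+1 .
\]
\end{lemma}
\begin{proof}
Process a rooted spanning tree from the leaves up. Each vertex $v$ adds to $\mu(v)$ the amounts received from its children, keeps the integer part of the sum as $\tau(v)$, and passes the fractional part to its parent. The root discards its fractional part, so $\tau(V(G))=\lfloor\mu(V(G))\rfloor$.

Every vertex passes on less than one unit. The amount entering $A$ is passed by vertices of $N(A)$, which gives the first inequality. The amount leaving $A$ is passed by vertices of $\partial A$ or discarded by the root, which gives the second.
\end{proof}

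Given $\tau$, define the \emph{cost} of a vertex set $U$ as
\[
\cost(U)=\tau(U)+|\partial U| .
\]
The second lemma finds the moment at which a growing connected set ceases to have a cheap superset.

\begin{lemma}[Growing]\label{lem:grow}
Let $G$ be a connected graph with $n$ vertices and $m$ edges, $\tau$ an integer-valued measure, and $\theta$ an integer with $1\leq\theta\leq\tau(V(G))$. In time $\Oh(\theta\cdot(n+m))$ one can find a set $U$, a vertex $v$, and a connected set $R\subseteq U\cup\{v\}$ such that $\cost(U)<\theta$, while every superset of $R$ has cost at least $\theta$.
\end{lemma}
\begin{proof}
For $R\subseteq V(G)$, let $f(R)$ be the least cost of a superset of $R$. This is a minimum cut value. Indeed, build a network with a sink $z$ and two nodes $u^\vin,u^\vout$ for each vertex $u$. Add an arc $u^\vin\to z$ of capacity $\tau(u)$, an arc $u^\vin\to u^\vout$ of capacity $1$, and an arc $u^\vout\to w^\vin$ of infinite capacity for each neighbor $w$ of $u$. Among the cuts whose source side contains $u^\vin$ exactly for $u\in U$, the cheapest has capacity $\cost(U)$, because $u^\vout$ can be put on the source side at finite cost only if all neighbors of $u$ lie in $U$. Hence $f(R)$ is the maximum value of a flow to $z$ from $\{u^\vin: u\in R\}$, which we call a flow from $R$.

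List the vertices as $v_1,\dots,v_n$ in breadth-first order, so that every prefix $R_i=\{v_1,\dots,v_i\}$ is connected. Start with the zero flow and repeat the following $\theta$ times: search the residual network backwards from $z$, take the \emph{least} $j$ such that $v_j^\vin$ can reach $z$, and augment by one unit from $v_j^\vin$. Such a $j$ exists because $f(R_n)=\tau(V(G))\geq\theta$.

Let $i$ be the largest index used. The final flow is a flow from $R_i$, so $f(R_i)\geq\theta$. Just before $i$ was first used, we had a flow from $R_{i-1}$ of value less than $\theta$ with no augmenting path from $R_{i-1}$, so $f(R_{i-1})<\theta$. One minimum cut computation now gives a set $U\supseteq R_{i-1}$ of cost less than $\theta$ (for $i=1$, take $U=\emptyset$). Return $U$, $v=v_i$, and $R=R_i$. In total we made $\Oh(\theta)$ searches.
\end{proof}

We now combine the two lemmas.

\begin{lemma}[Separator]\label{lem:sep}
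Let $G$ be a graph with $n$ vertices and $m$ edges, let $Q\subseteq V(G)$, and let $k\geq 1$. In time $\Oh(k^2\cdot(n+m))$ one can either determine that $\tw(G)\geq k$, or find a set $X$ of at most $21k^2$ vertices such that each component of $G-X$ contains at most $\frac34|Q|$ vertices of $Q$.
\end{lemma}
\begin{proof}
If $Q=\emptyset$, return $X=\emptyset$. Otherwise let $\mu$ spread a total measure of $12k$ evenly over $Q$. (The rounding then deals only with multiples of $1/|Q|$, so it can be done in integer arithmetic.) Call a component of $G-X$ \emph{heavy} if its measure is at least $9k$. At most one component is heavy, and our goal is that none is.

Start with $X=\emptyset$. While there is a heavy component $C$, perform the following \emph{round}, in which $N$ and $\partial$ refer to the graph $G[C]$.
\begin{enumerate}
\item Apply Lemma~\ref{lem:round} to $G[C]$ and $\mu$, obtaining $\tau$ with $9k\leq\tau(C)\leq 12k$. Let $Z=\{u\in C:\tau(u)>0\}$.
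\item Apply Lemma~\ref{lem:grow} to $G[C]$ and $\tau$ with $\theta=9k$, obtaining $U$, $v$, and $R$.
\item Add $Z\cup\partial U\cup\{v\}$ to $X$.
\end{enumerate}
If a heavy component remains after $k$ rounds, report that $\tw(G)\geq k$. A round takes time $\Oh(k\cdot(n+m))$ and adds at most $12k+(9k-1)+1=21k$ vertices to $X$, which gives the stated bounds.

It remains to justify the report. Suppose that $\tw(G)<k$. By Lemma~\ref{lem:bag}, fix a set $W$ of at most $k$ vertices such that all components of $G-W$ have measure at most $6k$. Every round has the following two properties.

\medskip
\noindent\emph{(a) The set $Z\cup R$ meets $W$.} Suppose not, and let $D$ be the component of $G[C]-W$ that contains $R$. Then $\mu(D)\leq 6k$ and $N(D)\subseteq W$. In particular $|N(D)|\leq k$, and $\tau$ vanishes on $N(D)$. The set $D'=D\cup N(D)$ contains $R$ and satisfies $\partial D'\subseteq N(D)$. By the first inequality of Lemma~\ref{lem:round},
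\[
\cost(D')\leq\tau(D)+|N(D)|\leq\mu(D)+2|N(D)|\leq 8k .
\]
But every superset of $R$ has cost at least $9k$, a contradiction.

\medskip
\noindent\emph{(b) The next heavy component $C'$, if there is one, lies in $C\setminus(Z\cup R)$.} The round deletes vertices only from $C$, so $C'\subseteq C$. Since $C'$ is connected and avoids $\partial U$, it is either contained in $U$ or disjoint from $U$. By the second inequality of Lemma~\ref{lem:round},
\[
\mu(U)<\cost(U)+1\leq 9k ,
\]
so $C'$ is disjoint from $U$. It also avoids $Z$ and $v$, and $R\subseteq U\cup\{v\}$.

\medskip
By (a) and (b), the heavy component loses a vertex of $W$ in every round. A heavy component left after $k$ rounds would thus be disjoint from $W$. It would then have measure at most $6k$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apx}]
We may assume that $k\leq n$, as otherwise one bag suffices, and that $G$ has $m\leq kn$ edges, as otherwise $\tw(G)\geq k$. Put $\eta=21k^2$. For a vertex set $C$, let $H_C$ be the graph on $C\cup N(C)$ formed by the edges of $G$ with at least one endpoint in $C$.

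We describe a procedure that takes a connected set $C$ with $|N(C)|\leq 8\eta$. It returns a rooted tree decomposition of $H_C$ whose bags have size at most $10\eta$ and whose root bag contains $N(C)$. The theorem follows by running it on each component of $G$ and joining the trees arbitrarily.

Apply Lemma~\ref{lem:sep} to $H_C$ twice, with $Q=C$ and with $Q=N(C)$. If either call reports $\tw(H_C)\geq k$, stop and report $\tw(G)\geq k$. Otherwise let $X_1$ and $X_2$ be the respective separators, and create the root bag
\[
B=N(C)\cup X_1\cup X_2,\qquad |B|\leq 10\eta .
\]
Recurse on every component $C'$ of $G[C\setminus B]$, and attach the resulting trees below the root.

Each such $C'$ satisfies $N(C')\subseteq B$. It lies in a single component of $H_C-X_1$. It also lies in a single component of $H_C-X_2$, and that component contains $N(C')\setminus X_2$. Therefore
\[
|C'|\leq\tfrac34|C|\qquad\text{and}\qquad|N(C')|\leq|X_1|+|X_2|+\tfrac34|N(C)|\leq 8\eta .
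\]
So the recursive calls are legal and the recursion has depth $\Oh(\log n)$.

The result is a tree decomposition of $H_C$. Indeed, each edge of $H_C$ lies within $B$ or belongs to some $H_{C'}$. A vertex outside $B$ occurs in exactly one of the attached trees. A vertex of $B$ occurs in the tree for $C'$ only if it belongs to $N(C')$, and then it occurs in the root bag of that tree.

The graph $H_C$ has size $\Oh(\sum_{u\in C}(1+\deg_G u))$, and a call, excluding its subcalls, takes $\Oh(k^2)$ times this much time. The sets $C$ at any one depth are disjoint. Hence each depth costs $\Oh(k^2\cdot(n+m))=\Oh(k^3\cdot n)$, and the total is $\Oh(k^3\cdot n\log n)$.
\end{proof}

\section{Gaussian elimination}\label{sec:gaussian}

We turn to the theorem on matrices.

\restatemat*

The algorithm applies elementary operations to a working matrix $A$, initially $M$. All vertices of $G_A$ start out \emph{active}. We may \emph{retire} an isolated vertex, or the two endpoints of an edge that forms a whole component of $G_A$. Operations involve only active vertices, so retired rows and columns never change. Once all vertices are retired, $A$ has at most one non-zero entry in each row and column.

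All the linear algebra is in the next lemma.

\begin{lemma}[Shrinking]\label{lem:shrink}
Let $X$ and $S$ be disjoint sets of active vertices with $N(X)\subseteq S$ in $G_A$, and let $q=|X\cup S|$. Using $\Oh(q^2)$ elementary operations, one can retire all but at most $|S|$ vertices of $X$. Only entries with both indices in $X\cup S$ change. The operations, and the amounts they add to the entries, can be computed from the entries having an index in $X$ using $\Oh(q^3)$ time and field operations.
\end{lemma}
\begin{proof}
\emph{Step 1.} While $X$ contains an active row $r$ and an active column $c$ with $A[r,c]\neq 0$, do the following. Use row $r$ to clear the other entries of column $c$, then use column $c$ to clear the other entries of row $r$, and retire $r$ and $c$. All neighbors of $r$ and $c$ lie in $X\cup S$, so only entries within $X\cup S$ change and $N(X)\subseteq S$ remains true.

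\emph{Step 2.} Now the active rows of $X$ have non-zero entries only in columns of $S$. Choose among these rows a basis of their span; its size is at most the number of columns in $S$. Turn each of the other active rows of $X$ into zero by subtracting multiples of the basis rows, and retire it. Treat the active columns of $X$ symmetrically. At most $|S|$ vertices of $X$ remain active.

Each step uses $\Oh(q^2)$ operations and is dense Gaussian elimination on a matrix with at most $q$ rows and columns. Neither the multipliers nor the source rows and columns depend on entries with both indices in $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mat}]
Put $\ell=n+m$ and $K=k+1\leq\ell$. We store the active part of $A$ as a multiset of \emph{terms} $(r,c,\alpha)$, where $A[r,c]$ is the sum of the values $\alpha$ over the terms with indices $r,c$. Each term is kept on two doubly linked lists, one for $r$ and one for $c$. Initially there is one term per non-zero entry, so at most $k\ell$ terms.

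\medskip
\noindent\textbf{The algorithm.} Attach a new node with an empty bag to the decomposition, and make it the root. Give each node $t$ a \emph{pool} $X_t$, initially empty. While there is a non-root leaf $t$, with parent $p$, do the following.
\begin{enumerate}
\item Add $X_t\cup(B_t\setminus B_p)$ to $X_p$, and delete the node $t$.
\item If $|X_p|>2K$, apply Lemma~\ref{lem:shrink} with $X=X_p$ and $S=B_p$, and remove the retired vertices from~$X_p$.
\end{enumerate}
Finally, apply the lemma to the pool of the root with $S=\emptyset$.

To apply the lemma, remove all terms on the lists of vertices in $X$ and sum them into a dense array indexed by $X\cup S$. Run the lemma on this array. Store each non-zero entry of the result as a new term, or as a final entry if its indices have been retired. The old terms with both indices in $S$ stay in place, which is correct because the lemma only adds to those entries.

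\medskip
\noindent\textbf{Correctness.} Two invariants hold throughout.
\begin{enumerate}[(i)]
\item Each active vertex is either in some remaining bag or in exactly one pool, but not both.
\item Each term has both indices in $B_t\cup X_t$ for some remaining node $t$.
\end{enumerate}
Deleting a leaf $t$ preserves (i) because the vertices of $B_t\setminus B_p$ lie in no other remaining bag. It preserves (ii) because $B_t\cup X_t$ becomes part of $B_p\cup X_p$. By (i) and (ii), every term with an index in $X_p$ has both indices in $B_p\cup X_p$. So the lemma is applicable, and applying it preserves both invariants. At the end all active vertices are in the pool of the root, and the last application retires them.

\medskip
\noindent\textbf{Running time.} Between iterations every pool has size at most $2K$, so the lemma is always applied with $q\leq 6K$. Each application but the last shrinks a pool from more than $2K$ vertices to at most $K$. Hence there are $\Oh(\ell/K)$ applications. Together they take $\Oh(K^2\ell)$ time and field operations, perform $\Oh(K\ell)$ elementary operations, and create $\Oh(K\ell)$ terms. Each term is removed at most once, and updating the pools takes time $\Oh(K)$ per node.

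\medskip
\noindent\textbf{The output.} We have found a factorization $D=EMF$, where $E$ and $F$ are products of $\Oh(k\ell)$ recorded elementary matrices and $D$ has at most one non-zero entry in each row and column. The rank of $M$ is the number of these entries. If $n=m$, then $\det M=\det D$, which is zero or their product times the sign of a permutation.

To solve $Mx=b$, compute $Eb$ by replaying the row operations, and solve $Dy=Eb$ by inspection. If there is no such $y$, there is no $x$. Otherwise compute $x=Fy$ by applying the factors of $F$ from last to first. Each elementary matrix costs $\Oh(1)$, so this takes $\Oh(k\ell)$ in total.

Write $D=P\Delta P'$, where $P,P'$ are permutation matrices and $\Delta$ is diagonal with its non-zero entries first. Elementary matrices are in row- or column-echelon form, and their inverses are elementary. Thus $M=E^{-1}P\Delta P'F^{-1}$, with $E^{-1}$ and $F^{-1}$ expanded into elementary factors, is a generalized $LU$-factorization.\footnote{If one wants a bounded number of explicitly listed factors, the definition can also be met directly, though less usefully. Number the non-zero entries $M[r_s,c_s]$, and let $Y[r_s,s]=M[r_s,c_s]$ and $Y'[s,c_s]=1$, all other entries being zero. Then $M=YY'$. The rows of $Y$ have disjoint supports, as do the columns of $Y'$, so a bucket sort puts each matrix in echelon form.}

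Finally, let $I$ and $J$ be the non-zero rows and columns of $D$, that is, those retired in Step~1 of Lemma~\ref{lem:shrink}. The target of an operation in Step~2 is retired as a zero row or column. So every operation with target in $I\cup J$ belongs to Step~1 and has its source in $I\cup J$. These operations transform the submatrix $M[I,J]$ into $D[I,J]$, and the others do not affect it. Hence $M[I,J]$ is nonsingular, and its order is the rank of $M$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

Both theorems come down to repeating a single local step: one flow computation that disposes of a vertex of an optimal separator, or one dense elimination that disposes of $\Omega(k)$ rows and columns. Three questions raised in~\cite{FLPSW} are not settled by these arguments.

The factor $k$ in our approximation ratio arises because a round deletes $\Oh(k)$ vertices and is credited with only one vertex of $W$. The factor $\log n$ in the running time is the depth of the recursion.

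\smallskip
\noindent\textbf{Q1.} Is width $k\log^{\Oh(1)}k$ attainable in time $k^{\Oh(1)}\cdot n\log n$?

\smallskip
\noindent\textbf{Q2.} Is width $k^{\Oh(1)}$ attainable in time $k^{\Oh(1)}\cdot n$?

\smallskip
Step~2 of Lemma~\ref{lem:shrink} is not a pivoting step, and for a singular matrix we do not know that the resulting factors stay sparse when multiplied out.

\smallskip
\noindent\textbf{Q3.} Does every $n\times m$ matrix of treewidth $k$ have a $PLUQ$-factorization with $\Oh(k\cdot(n+m))$ non-zero entries, and can one be found within the time bound of Theorem~\ref{thm:mat}?

\end{document}
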